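\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{dmlcon}{Dynamical Mordell-Lang Conjecture}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}
\title[DML for the affine plane]{A short proof of the dynamical Mordell-Lang conjecture for the affine plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xie's theorem that the dynamical Mordell-Lang (=DML) conjecture holds for every endomorphism of $\A^2$ over $\C$. The case of $\overline{\Q}$ is not assumed. The main point is to choose the curve that one studies. If a dense orbit meets some curve infinitely often and $\la_2<\la_1^2$, then the growth of heights along the orbit selects such a curve with a backward orbit converging to the eigenvaluation. This is ruled out by local computations.
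\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The following conjecture of Ghioca and Tucker \cite{GT} predicts when an orbit can visit a subvariety. A single integer counts as an arithmetic progression.

\begin{dmlcon}[=DML]
Let $f$ be an endomorphism of a complex quasi-projective variety $X$, let $V\subseteq X$ be Zariski closed and let $p\in X(\C)$. Then $\{n\geq 0\mid f^n(p)\in V\}$ is a finite union of arithmetic progressions.
\end{dmlcon}

The aim of this note is to reprove the following theorem of Xie.

\begin{thm}[{=\cite[Theorem 1.1]{Xie23}}]\label{thmmain}
DML is true for every endomorphism of $\A^2_{\C}$.
\end{thm}

We work with the following form of it.

\begin{thm}\label{thmdense}
A Zariski dense orbit of an endomorphism of $\A^2_{\C}$ has only finitely many points on any curve.
\end{thm}

\subsection{Known results}
Over $\overline{\Q}$, Theorem \ref{thmmain} is the subject of the 110-page memoir \cite{Xie17}, which builds on the birational case \cite{Xie14}. The proof in \cite{Xie23} runs through that memoir again, with Siegel's theorem and the Northcott property over finitely generated rings and fields. Recently, Yang and Zheng \cite{YZ} gave a different argument for curves and a class of regular endomorphisms of $\A^N$.

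We use no result of these papers. Our tools are the theorems of Siegel and Skolem-Mahler-Lech, Moriwaki's heights, and the description of polynomial maps at infinity by Favre and Jonsson. They are also inputs of the original proof. We do not need the parts of \cite{Xie17} which construct polynomials in intersections of valuation rings, study the global dynamics on the valuative tree and its Julia set, or prove DML for superattracting germs.

Several ideas are borrowed. From \cite{Xie17} come the division into cases, the backward chains of curves with at most two branches at infinity, the use of the Northcott property for their centers, and the plan of bounding their degrees by following a branch near an invariant divisor. The three-term height inequality of Section \ref{secheight} is of the kind used by Matsuzawa and Wang \cite{MW} and by Xie \cite{Xie24}. The case $e<d$ of Lemma \ref{lemlocal} is close to \cite[Proposition 1.6]{YZ} and starts from the same estimate. A claimed extension of their theorem to the case $e=d$ is mentioned without proof in \cite[Remark 1.5]{YZ}.

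The main new step is Proposition \ref{proselect}. To prove Theorem \ref{thmdense}, we may derive a contradiction from \emph{any} curve which meets the orbit infinitely often. When $\la_2<\la_1^2$, heights select one whose backward orbit tends to an attracting fixed point. The other possible behaviors of a backward orbit need not be studied.

\subsection{The plan of the note}
In Section \ref{secchain}, we reduce Theorem \ref{thmmain} to Theorem \ref{thmdense} and attach chains of curves to a counterexample.

In Section \ref{secinfty}, we state the results of Favre and Jonsson.

In Sections \ref{secheight} and \ref{seceigen}, we treat the case $\la_2<\la_1^2$. We first find a chain converging to the eigenvaluation, then show that no such chain exists.

In Section \ref{secres}, we treat the remaining case $\la_2=\la_1^2$.

\section{Chains of curves}\label{secchain}

Let $C\subseteq \A^2$ be an irreducible curve and $\widetilde C$ its smooth projective model. A \emph{branch} of $C$ (at infinity) is a point $\ga\in\widetilde C$ at which $x$ or $y$ has a pole. We write $\ga(\phi)\in\Z\cup\{+\infty\}$ for the order at $\ga$ of the restriction of a function $\phi$. We use the same notation for irreducible germs of curves.

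\subsection{Arithmetic tools}
Let $R\subseteq\C$ be a finitely generated ring and $K$ its fraction field. We always take $R$ large enough to define the finitely many objects under consideration.

\begin{thm}[Siegel, Mahler, Lang]\label{thmsiegel}
An irreducible curve in $\A^2_\C$ with infinitely many points in $R^2$ is rational and has at most two branches.
\end{thm}

See \cite{Lang60} and \cite[Chapter 8]{Lang83}. After enlarging $R$, almost all of the points lift to integral points of the normalization. Positive genus is then excluded by \cite[Theorem 4]{Lang60}. Three punctures on $\P^1$ are excluded because $u+u'=1$ has finitely many solutions in $R^\times$.

Moriwaki \cite{Mor} constructed heights on the $\overline K$-points of projective varieties. As over number fields, they are additive and functorial up to $O(1)$, and the height of an effective divisor is bounded below off its support. They have the Northcott property: only finitely many points of $\P^N(\overline K)$ have bounded height and bounded degree over $K$.

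\begin{lem}\label{lemback}
Let $g$ be an endomorphism of $\P^1_K$ of degree at least $2$. Let $q_j$, $j\leq0$, be points of bounded degree over $K$ with $g(q_j)=q_{j+1}$. Then the $q_j$ form one periodic cycle.
\end{lem}
\begin{proof}
Since $h(q_{j+1})\geq 2h(q_j)-O(1)$, their heights are bounded. So some point occurs infinitely often. It is periodic and its orbit contains every $q_j$.
\end{proof}

\begin{lem}\label{lemplace}
An infinite set $\Xi\subseteq K$ of elements integral over $R$ is unbounded for some absolute value of $K$.
\end{lem}
\begin{proof}
By Noether normalization, some $R[1/N]$ is integral over a polynomial ring $A=\Z[1/N][T_1,\dots,T_r]$. The characteristic polynomials over $\Q(T)$ of the elements of $\Xi$ have coefficients in $A$. If the lemma fails, these coefficients are bounded for every absolute value of $\Q(T)$. The absolute value $e^{\deg}$ bounds their degrees. The Gauss norms at the primes dividing $N$ bound their denominators. Evaluation at finitely many general, algebraically independent tuples of $\C^r$ then bounds their archimedean size. So they form a finite set, a contradiction.
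\end{proof}

\subsection{Reductions}
Write $p_n:=f^n(p)$.

\begin{proof}[Proof that Theorem \ref{thmdense} implies Theorem \ref{thmmain}]
We may assume that the $p_n$ are distinct and that $V\neq\A^2$. If the orbit is dense, the return set is finite. Otherwise, let $Y_1,\dots,Y_r$ be the one-dimensional components of its closure. Each is mapped dominantly to one of them. For large $n$, the point $p_n$ lies on exactly one component $Y_{i(n)}$, and $p_n\in V$ if and only if $Y_{i(n)}\subseteq V$. As $i(n)$ determines $i(n+1)$, this condition is eventually periodic.
\end{proof}

\emph{From now on, $(f,p)$ is a counterexample to Theorem \ref{thmdense}.} So $f$ is dominant and the $p_n$ are distinct points of $R^2$. For $N\geq1$, one of the $f^N$-orbits of $p_0,\dots,p_{N-1}$ is dense, hence all are, because $f$ is dominant. One of them meets a curve infinitely often. Thus we may replace $f$ by an iterate, changing $p$ if necessary.

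\subsection{Chains and threads}
Let $S$ be an infinite set of integers such that the $p_n$, $n\in S$, lie on a curve. For each $j\in\Z$, the points $p_{n+j}$ lie on an image or a preimage of that curve. By a diagonal argument, we may shrink $S$ and find irreducible curves $C_j$, $j\in\Z$, such that for each $j$,
\[
p_{n+j}\in C_j\quad\text{for all large }n\in S.
\]
We call $(C_j)$ a \emph{chain} with set of times $S$. Each $C_j$ is defined over $K$ and satisfies Theorem \ref{thmsiegel}. The map $f$ induces a morphism $\widetilde C_j\to\widetilde C_{j+1}$ of some degree $\delta_j\geq1$.

\begin{lem}\label{lemconc}
The $C_j$ are pairwise distinct. For every $M$ and all large $n$, the point $p_n$ lies on at least $M$ of the curves $C_j$, $j\geq0$.
\end{lem}
\begin{proof}
If $C_i=C_j$ with $i<j$, a tail of the orbit lies in $C_i\cup\dots\cup C_{j-1}$, contradicting density. If $p_{n_1},\dots,p_{n_M}\in C_0$, then $p_n\in C_{n-n_i}$ for $n\geq n_i$.
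\end{proof}

Every preimage in $\widetilde C_j$ of a branch of $C_{j+1}$ is a branch of $C_j$. So the number of branches is nonincreasing in $j$, hence constant for $j\ll0$. After discarding the larger indices and renumbering, we may assume that it is constant for $j\leq0$. The branches then form one or two \emph{threads} $(\ga_j)_{j\leq0}$, in which $\ga_j$ is the only preimage of $\ga_{j+1}$. In particular,
\begin{equation}\label{eqthread}
\ga_j(\phi\circ f)=\delta_j\,\ga_{j+1}(\phi)\qquad(j<0).
\end{equation}

\section{Geometry at infinity}\label{secinfty}

The material of this section comes from \cite[Sections 1--3 and Appendix A]{FJ11}, which rests on \cite{FJ07,BFJ}.

\subsection{Classes and valuations}
A \emph{model} is a surface $X$ obtained from $\P^2$ by blowing up points at infinity. The components of $X\setminus\A^2$ form a basis of $\Pic(X)$. Let $\sD$ be the direct limit of the spaces $\Pic(X)_\R$. We view its elements as divisors at infinity. It contains the line at infinity $L$, and $f^*$ acts on it.

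A \emph{class} is a linear form $D\mapsto Z\cdot D$ on $\sD$. Classes have the topology of pointwise convergence. A class is \emph{normalized} if $Z\cdot L=1$, and \emph{nef} if it is nonnegative on every curve of every model. Nef classes belong to the completion $\mathrm{L}^2$ of $\sD$ for the norm $\|D\|^2=2(D\cdot L)^2-D^2$, and the normalized ones form a bounded set. By the Hodge index theorem, the product of two nonzero nef classes is positive unless they are proportional.

Let $V_\infty$ be the compact space of valuations $v:\C[x,y]\to\R\cup\{+\infty\}$, trivial on $\C^*$, with $\min\{v(x),v(y)\}=-1$. It is a tree for the pointwise order, and $v\wedge w$ denotes the infimum. Its points are divisorial, irrational, infinitely singular or curve valuations. Those of the last two kinds are maximal. The divisorial ones are dense in every segment. They are the $v_E=b_E^{-1}\ord_E$, where $E$ is a component at infinity of a model and $b_E$ is its coefficient in $L$. The valuations centered at a given closed point of a model form an open set.

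Evaluation on local equations attaches to $v\in V_\infty$ a normalized class $Z_v$, which depends continuously on $v$. For instance,
\begin{equation}\label{eqlocdeg}
Z_v\cdot f^{n*}L=\max\{0,-v(x\circ f^n),-v(y\circ f^n)\}.
\end{equation}
The \emph{skewness} $\alpha:V_\infty\to[-\infty,1]$ is strictly decreasing and continuous on segments. If $w$ is divisorial, then $Z_w\in\sD$ and $Z_v\cdot Z_w=\alpha(v\wedge w)$ for all $v$. Comparing the slopes of these functions of $w$ along segments, we see that
\begin{equation}\label{eqextreme}
sZ_v+(1-s)Z_{v'}=Z_{v''},\quad 0<s\leq1\qquad\Longrightarrow\qquad v=v''.
\end{equation}

An irreducible curve $C\subseteq\A^2$ defines a normalized class by $[C]\cdot D:=(\overline C\cdot D)/\deg C$. A branch $\ga$ has a curve valuation $w_\ga:=\ga/(\ga\cdot L)\in V_\infty$ and a \emph{weight} $s_\ga:=(\ga\cdot L)/\deg C$. We have
\[
[C]=\sum_\ga s_\ga Z_{w_\ga},\qquad \sum_\ga s_\ga=1.
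\]
Computing on a sufficiently high model, the intersection number in $\A^2$ of two distinct irreducible curves is
\begin{equation}\label{eqaffine}
\deg C\,\deg C'\sum_{\ga,\ga'}s_\ga s_{\ga'}\,\alpha(w_\ga\wedge w_{\ga'}).
\end{equation}

For a chain, the $[C_j]$ lie in the compact set of classes $sZ_v+(1-s)Z_{v'}$, $s\in[0,1]$. \emph{Their cluster points as $j\to\pm\infty$ are nef}, because the $C_j$ are distinct and irreducible. Set $\beta_j:=[C_j]\cdot f^*L=\delta_j\deg C_{j+1}/\deg C_j$. The projection formula gives
\begin{equation}\label{eqproj}
[C_j]\cdot f^{n*}D=\beta_j\cdots\beta_{j+n-1}\,[C_{j+n}]\cdot D.
\end{equation}

\subsection{The theorems of Favre and Jonsson}
Let $\la=\la_1:=\lim(\deg f^n)^{1/n}$ and let $\la_2$ be the topological degree of $f$. We have $\la_2\leq\la^2$. Write $f_*v(P):=v(P\circ f)$.

\begin{thm}[{\cite[Proposition 2.3, Theorems 2.4 and A.8]{FJ11}}]\label{thmspec}
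Assume $\la_2<\la^2$. There are an \emph{eigenvaluation} $v_*\in V_\infty$, with $f_*v_*=\la v_*$ and $\alpha(v_*)\geq0$, and a nonzero nef class $\theta$, with $\theta\cdot f^*L=(\la_2/\la)\,\theta\cdot L$, such that
\begin{equation}\label{eqspec}
\la^{-n}f^{n*}D\longrightarrow (Z_{v_*}\cdot D)\,\theta\quad\text{in }\mathrm{L}^2\text{, for every }D\in\sD.
\end{equation}
If $\alpha(v)>0$, the normalization of $f^n_*v$ tends to $v_*$.
\end{thm}

\begin{thm}[{\cite[Proposition 2.5, Theorem 3.1 and its proof]{FJ11}}]\label{thmnormal}
Assume that $\la_2<\la^2$ and $v_*$ is not divisorial. On some model, $f$ is regular at the center $o$ of $v_*$ and fixes it, and in suitable local coordinates one of the following holds.
\begin{itemize}
\item[(a)] $v_*$ is irrational, $\la\notin\Q$, the boundary is $\{z_1z_2=0\}$, and $f$ is monomial, given by a nonnegative integer matrix of spectral radius $\la$.
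\item[(b)] $v_*$ is infinitely singular, the boundary is $\{z_1=0\}$, and $z_1\circ f=z_1^\la$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem C and Section 5.3]{FJ11}}]\label{thmres}
Assume $\la_2=\la^2$. Up to conjugation by an automorphism of $\A^2$, one of the following holds.
\begin{itemize}
\item[(a)] $\deg f^n\asymp n\la^n$ and $f=(P(x),Q(x,y))$, where $\deg P=\deg_yQ=\la$ and the coefficient of $y^\la$ in $Q$ is not constant.
\item[(b)] $\deg f^n\asymp\la^n$. If $\la$ is an integer $\geq2$, then $f$ extends to an endomorphism of a weighted projective plane $\P(1,a,b)\supseteq\A^2$ with $a,b$ coprime.
\end{itemize}
\end{thm}

\section{Height growth along the orbit}\label{secheight}

In this section and the next, we assume $\la_2<\la^2$.

\begin{pro}\label{proselect}
After replacing $f$ by an iterate, there is a chain such that $[C_j]\to Z_{v_*}$ as $j\to-\infty$.
\end{pro}

We need the following lemma, which is proved at the end of the section.

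\begin{lem}\label{lemslow}
For every chain, some cluster point $Z$ of $[C_j]$, $j\to+\infty$, satisfies $Z\cdot\theta>0$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{proselect}]
By \eqref{eqspec}, we have $Z\cdot f^{N*}L=\la^N(Z\cdot\theta+o(1))$ uniformly in normalized nef $Z$. With $\kappa:=\lfloor\la^N/3\rfloor$, this gives
\[
Z\cdot(f^{2N*}L-3\kappa f^{N*}L+\kappa^2L)=\la^{2N}(1/9+o(1)).
\]
A divisor on a surface which is positive on all nonzero nef classes is big. So, after replacing $f$ by $f^N$ with $N$ large, we have an integer $1\leq\kappa<\la$ such that:
\begin{itemize}
\item[(i)] $f^{2*}L-3\kappa f^*L+\kappa^2L$ is big on a model resolving $f$ and $f^2$;
\item[(ii)] if $Z$ is normalized and nef and $Z\cdot f^*L\geq\kappa$, then $Z\cdot\theta\geq1/4$.
\end{itemize}

Let $h_n$ be the height of $p_n\in\P^2(K)$. It tends to infinity. By (i), there is a curve $B\subseteq\A^2$ such that
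\[
h_{n+2}\geq3\kappa h_{n+1}-\kappa^2h_n-O(1)\quad\text{whenever }p_n\notin B.
\]
Call $n$ \emph{fast} if $h_{n+1}\geq\kappa h_n$. For large $n$, we get
\begin{equation}\label{eqfast}
n\text{ is fast and }p_n\notin B\quad\Longrightarrow\quad n+1\text{ is fast}.
\end{equation}
For any chain, functoriality of heights on $\widetilde C_j\simeq\P^1$ gives
\begin{equation}\label{eqratio}
h_{n+j+1}/h_{n+j}\to\beta_j\quad\text{as }n\to\infty\text{ in }S.
\end{equation}

\emph{There are arbitrarily long intervals of fast integers.} Take any chain, and $Z$ as in Lemma \ref{lemslow}. Since $\kappa<\la$, there is $k_0$ with $Z\cdot f^{(k+1)*}L>\kappa\,Z\cdot f^{k*}L$ for $k\geq k_0$. Given $l$, some $[C_j]$ satisfies the same inequalities for $k_0\leq k\leq k_0+l$. By \eqref{eqproj}, they say that $\beta_{j+k}>\kappa$. Now apply \eqref{eqratio}.

\emph{Some chain has $\beta_j\geq\kappa$ for all $j\leq0$.} If all large integers are fast, any chain works. Otherwise, there are $n_l\to\infty$ such that $n_l-l,\dots,n_l$ are fast and $n_l+1$ is not. By \eqref{eqfast}, $p_{n_l}\in B$ for large $l$. Take a chain whose times are among the $n_l$, and apply \eqref{eqratio}.

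\emph{This chain has the required limit.} Let $Z$ be a cluster point of $[C_j]$, $j\to-\infty$, and let $k\geq1$. Along a subnet, $[C_j]\to Z$ and $[C_{j-k}]$ tends to a normalized nef class $Z_k$. By (ii), $Z_k\cdot\theta\geq1/4$. By \eqref{eqproj},
\[
Z\cdot D=\frac{Z_k\cdot f^{k*}D}{Z_k\cdot f^{k*}L}\qquad(D\in\sD).
\]
By \eqref{eqspec}, the right side tends to $Z_{v_*}\cdot D$ as $k\to\infty$. Hence $Z=Z_{v_*}$, and we conclude by compactness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemslow}]
Suppose not. By the Hodge index theorem, $[C_j]\to\theta/(\theta\cdot L)$ as $j\to+\infty$. This has two consequences. First, $\beta_j\to\la_2/\la<\la$, so for every $j$,
\begin{equation}\label{eqslow}
[C_j]\cdot f^{n*}L=o(\la^n).
\end{equation}
Second, $\theta/(\theta\cdot L)=s_1Z_{v_1}+s_2Z_{v_2}$ with $s_1,s_2>0$ and $s_1+s_2=1$. We allow $v_1=v_2$. Define
\[
\vartheta(w):=s_1\alpha(w\wedge v_1)+s_2\alpha(w\wedge v_2).
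\]

By \eqref{eqlocdeg}, $0\leq Z_w\cdot f^{(m+n)*}L\leq(\deg f^m)\,Z_w\cdot f^{n*}L$. Divide by $\la^n\deg f^m$ and let $m\to\infty$. For divisorial $w$, \eqref{eqspec} gives
\[
0\leq\vartheta(w)\leq\la^{-n}Z_w\cdot f^{n*}L.
\]
This extends to all $w\in V_\infty$ by continuity on segments. By \eqref{eqslow}, $\vartheta(w_\ga)=0$ for every branch $\ga$ of every $C_j$.

Let $I:=\{i\mid\vartheta(v_i)=0\}$. For such a branch, choose $i=i(\ga)\in\{1,2\}$ with $w_\ga\wedge v_i$ largest. Then $\vartheta(w_\ga\wedge v_i)=\vartheta(w_\ga)=0$. As $\vartheta$ is nonnegative and strictly decreasing on the segment from the root to $v_i$, we get $w_\ga\geq v_i$ and $i\in I$.

The symmetric matrix $(\alpha(v_i\wedge v_k))_{i,k\in I}$ has nonpositive diagonal, since $\alpha(v_i)\leq\vartheta(v_i)$. Its entries are finite, since $\vartheta\geq0$. It has rank at most one, since it kills $(s_1,s_2)$ when $I=\{1,2\}$. So it equals $(-\ell_i\ell_k)$ for some real numbers $\ell_i$. Put $\ell(C_j):=\sum_\ga s_\ga\ell_{i(\ga)}$. By \eqref{eqaffine} and the monotonicity of $\alpha$, the intersection number in $\A^2$ of $C_j$ and $C_{j'}$, $j\neq j'$, is at most
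\[
-\deg C_j\,\deg C_{j'}\;\ell(C_j)\,\ell(C_{j'}).
\]
Among three real numbers, two have a nonnegative product. So among any three of the $C_j$, two are disjoint. This contradicts Lemma \ref{lemconc}.
\end{proof}

\section{Chains near the eigenvaluation}\label{seceigen}

Together with Proposition \ref{proselect}, the next result proves Theorem \ref{thmdense} when $\la_2<\la^2$.

\begin{pro}\label{pronochain}
No chain satisfies $[C_j]\to Z_{v_*}$ as $j\to-\infty$.
\end{pro}

Assume that such a chain exists. For a thread $(\ga_j)$, write $w_j:=w_{\ga_j}$. By \eqref{eqextreme} and compactness,
\begin{equation}\label{eqheavy}
w_j\to v_*\text{ along any sequence }j\to-\infty\text{ on which }\inf s_{\ga_j}>0.
\end{equation}

\subsection{The nondivisorial case}
\begin{proof}[Proof of Proposition \ref{pronochain} when $v_*$ is not divisorial]
Apply Theorem \ref{thmnormal}. Some thread has weight at least $1/2$ infinitely often. By \eqref{eqheavy}, infinitely many of its branches $\ga_j$ are centered at $o$. Since $f$ is regular at $o$ and fixes it, all of them are.

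In case (a), let $M$ be the matrix. It is not triangular, as $\la\notin\Q$. Its trace is not zero, as $|\det M|\leq\la_2<\la^2$. So $M^2$ has positive entries. By \eqref{eqthread}, the positive integer vector $(\ga_0(z_1),\ga_0(z_2))$ lies in $\bigcap_nM^n(\R_{\geq0}^2)$. By the Perron-Frobenius theorem, it is an eigenvector for $\la$. This contradicts $\la\notin\Q$.

In case (b), let $E=\{z_1=0\}$. Every $w\in V_\infty$ centered at $o$ has $w(z_1)=1/b_E$. It satisfies $w\geq v_E$, since a polynomial $P$ is $z_1^{\ord_EP}$ times a holomorphic germ. In particular $v_*>v_E$, so $\alpha(v_E)>0$. As $z_1\circ f=z_1^\la$, the valuations $\la^{-n}f^n_*w_{-n}$ and $\la^{-n}f^n_*v_E$ are normalized. By Theorem \ref{thmspec},
\[
w_0=\la^{-n}f^n_*w_{-n}\geq\la^{-n}f^n_*v_E\longrightarrow v_*.
\]
So $w_0\geq v_*$. But $v_*$ is maximal and is not a curve valuation.
\end{proof}

\subsection{The divisorial case}
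Now let $v_*=v_E$, where $E\simeq\P^1$ lies on a model $X$. Then $f$ induces a nonconstant map $g:E\to E$, and $\la$ is the ramification index of $f$ along $E$. We have $\la\deg g\leq\la_2$, hence $\deg g<\la$.

Choose a finite set $\Sigma\subseteq E$ with the following property. A point $q\in E\setminus\Sigma$ lies on no other component at infinity, $f:X\dashrightarrow X$ is regular at $q$, and
\begin{equation}\label{eqgood}
f(u,t)=(u,t^\la)
\end{equation}
in suitable local coordinates at $q$ and $g(q)$ in which $E=\{t=0\}$. Add to $\Sigma$ all points of orbit segments of $g$ which begin and end in $\Sigma$. The set stays finite, since an infinite orbit visits a finite set finitely often. Now \emph{the times at which a $g$-orbit lies in $\Sigma$ are consecutive}.

For a thread, let $q_j$ be the center of $\ga_j$ on $X$ and set $m_j:=\ga_j\cdot E$.

\begin{lem}\label{lembounded}
There is a thread such that, for $j\ll0$, we have $q_j\in E\setminus\Sigma$ and $\delta_j=\la$, and both $m_j$ and $\deg C_j$ are constant.
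\end{lem}

\begin{proof}
At each $q\in E$, fix rational functions $(u_q,t_q)$ which are local coordinates with $E=\{t_q=0\}$. For a thread, set $\ep_j:=\ga_j(u_q)/\ga_j(t_q)>0$ if $q_j=q\in\Sigma$, and $\ep_j:=0$ otherwise. When $w_j$ tends to $v_*$, eventually $q_j\in E$, and $\ep_j$ tends to $0$.

We claim that there is $\rho<1$ such that, whenever $j<0$ and $w_j$ is close enough to $v_*$,
\begin{equation}\label{eqnear}
q_{j+1}=g(q_j),\qquad \frac{\delta_jm_{j+1}}{\la m_j}=1+O(\ep_j),\qquad \ep_{j+1}\leq\rho\,\ep_j\ \text{ if }q_j\in\Sigma.
\end{equation}
For $q_j\notin\Sigma$, this follows from \eqref{eqthread} and \eqref{eqgood}. Let $q_j=q\in\Sigma$. A germ at $q$ not divisible by $t_q$ is $u_q^k$ times a unit, modulo $t_q$. So for a fixed rational function $\phi\neq0$ and $\ep_j$ small,
\[
\ga_j(\phi)=m_j(a+k\ep_j),\quad\text{where } a=\ord_E\phi,\quad k=\ord_q\big((\phi/t_q^a)|_E\big).
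\]
Applying this to affine coordinates on $X$ vanishing at $g(q)$ shows that $q_{j+1}=g(q)$. For $\phi=t_{g(q)}\circ f$, we get $\delta_jm_{j+1}=m_j(\la+O(\ep_j))$. For $\phi=u_{g(q)}\circ f$, we get $\delta_j\ga_{j+1}(u_{g(q)})=m_je\ep_j$, where $e\leq\deg g<\la$ is the local degree of $g$ at $q$. This proves \eqref{eqnear}.

By the choice of $\Sigma$, on any interval $J$ of indices on which \eqref{eqnear} holds,
\begin{equation}\label{eqsum}
\sum_{j\in J}\ep_j\leq(1-\rho)^{-1}\sup_{j\in J}\ep_j.
\end{equation}

As $j\to-\infty$, we have $\overline C_j\cdot E\sim\deg C_j/b_E$ and $\beta_j\to\la$. Call $\sigma_j:=m_j/(\overline C_j\cdot E)$ the \emph{share} of the thread. The shares of the threads add up to $1$. Since $\ga_j\cdot L\geq b_Em_j$, \eqref{eqheavy} shows that $w_j\to v_*$ along the indices with $\sigma_j\geq1/4$. Along these indices, \eqref{eqnear} gives $\sigma_{j+1}/\sigma_j\to1$.

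\emph{Some thread has $\sigma_j\geq1/4$ for all $j\ll0$.} Otherwise there are two threads, with shares $\sigma_j$ and $1-\sigma_j$, and both $\sigma_j<1/4$ and $\sigma_j>3/4$ occur infinitely often. Looking at the larger share at each step, we get $\sigma_{j+1}-\sigma_j\to0$. So there are intervals $J$, going to $-\infty$, on which $\sigma_j$ stays in $[1/4,3/4]$ and passes from below $1/3$ to above $2/3$. On $J$, both threads are uniformly close to $v_*$. By \eqref{eqnear} and \eqref{eqsum}, the ratio $\sigma_j/(1-\sigma_j)$ of their multiplicities $m_j$ changes on $J$ by a factor $1+o(1)$. This is a contradiction.

For this thread, $w_j\to v_*$ and $\ep_j\to0$. If $q_j\in\Sigma$ infinitely often, then $q_j\in\Sigma$ for all $j\ll0$, and $0<\ep_{j+1}\leq\rho\ep_j$ contradicts $\ep_j\to0$ as $j\to-\infty$. So $q_j\notin\Sigma$ for $j\ll0$. Then $\delta_jm_{j+1}=\la m_j$. Moreover $\delta_j\leq\la$, because $f$ has local degree $\delta_j$ on the branch $\ga_j$ and \eqref{eqgood} is at most $\la$-to-one. Thus $1\leq m_j\leq m_{j+1}$. It follows that, for $j\ll0$, $m_j$ is constant, $\delta_j=\la$ and $\deg C_j$ is bounded. Finally $\deg C_{j+1}/\deg C_j=\beta_j/\la\to1$, so $\deg C_j$ is eventually constant.
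\end{proof}

\begin{proof}[Proof of Proposition \ref{pronochain} when $v_*$ is divisorial]
We show that the $C_j$ lie in a one-parameter family. After renumbering, Lemma \ref{lembounded} holds for $j\leq0$, with $m_j=m$ and $\deg C_j=k$. Let $P_j$ be the equation of $C_j$.

Choose a rational function $u$ on $X$ which is regular at every $q_j$, with $u|_E$ unramified there. A very general ratio of linear forms in a projective embedding will do. Set $M:=k^2+mb_Ek$, pick $N$ with $\la^N>M$, and put $\varphi:=u\circ f^N$. Consider the points $q\in E\setminus\Sigma$ at which $\varphi$ is regular and $\varphi|_E$ is unramified. They include the $q_j$ with $j\leq-N$. The level curve $\Gamma_q$ of $\varphi$ through such a point is smooth at $q$ and transverse to $E$. Define
\[
\Lambda(q):=\{P\in\C[x,y]\mid \deg P\leq k,\ \ord_q(P|_{\Gamma_q})>k^2/m\}.
\]

We claim that $\Lambda(q_j)=\C P_j$ for $j\leq-N$. At $q_j$, use the coordinates $z=\varphi-\varphi(q_j)$ and a local equation $t$ of $E$. By \eqref{eqthread}, $\ga_j(z)\geq\la^N>M$. If $\deg P\leq k$, then $\widehat P:=t^{b_Ek}P$ is holomorphic. If $P$ does not vanish on $C_j$, it has at most $k^2$ zeros on $\widetilde C_j$, so $\ga_j(\widehat P)\leq M$. Therefore
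\[
P|_{C_j}=0\iff\ga_j(\widehat P)>M\iff m\ord_t\widehat P(0,t)>M\iff P\in\Lambda(q_j).
\]
This proves the claim. In particular, these $q_j$ are distinct.

Off a finite set, $\Lambda(q)$ is cut out by finitely many linear equations which depend rationally on $q$. Indeed, fix a rational function $t$ with $\ord_Et=1$, and let $\partial$ be the derivation with $\partial\varphi=0$ and $\partial t=1$. The equations are $\partial^i(t^{b_Ek}P)(q)=0$ for $0\leq i\leq M/m$. By the claim, the generic solution space is a line. It defines a morphism $q\mapsto[P_q]$ from $E$ to the projective space of polynomials of degree at most $k$, with $[P_{q_j}]=[P_j]$ for $j\ll0$.

The condition that $P_q$ divides $P_{g(q)}\circ f$ is Zariski closed in $q$, because the cofactor ranges over a projective space. It holds at infinitely many $q_j$, hence on all of $E$. By induction, $C_j\subseteq\{P_{g^j(q_0)}=0\}$ for every $j\geq0$. As the $C_j$ are distinct, $q_0$ is not preperiodic. By Lemma \ref{lemconc}, the number of $q\in E$ with $P_q(p_n)=0$ tends to infinity with $n$. Once it exceeds the degree of the morphism $q\mapsto[P_q]$, we have $P_q(p_n)=0$ for all $q$. So the orbit is not dense, a contradiction.
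\end{proof}

\section{Maps of maximal topological degree}\label{secres}

Assume now that $\la_2=\la^2$. After replacing $f$ by $f^2$, the number $d:=\la$ is an integer. We finish the proof of Theorem \ref{thmdense} by excluding both cases of Theorem \ref{thmres}.

\subsection{Skew products}
\begin{proof}[Proof of Theorem \ref{thmdense} in case (a) of Theorem \ref{thmres}]
Write $p_n=(x_n,y_n)$ and take a chain. The $x_n$ are distinct by density, so $C_0$ is not vertical. We first show that every branch $\ga$ of $C_0$ satisfies
\begin{equation}\label{eqskew}
\ga\cdot f^{j*}L=O(d^j)\quad\text{as }j\to+\infty.
\end{equation}
Only the pole of $y\circ f^j$ needs to be bounded. If $\ga(x)\geq0$, use $\deg_y(y\circ f^j)=d^j$.

Let $\ga(x)<0$, and let $z$ be a coordinate on $\widetilde C_0\simeq\P^1$ with its pole at $\ga$. It is integral over $\C[C_0]$. After enlarging $R$, Lemma \ref{lemplace} gives an absolute value of $K$ for which $|z(p_n)|\to\infty$ along a sequence $S'$ of times with $p_n\in C_0$. Then $(x_n)$ is an unbounded orbit of the polynomial $P$, so $|x_n|\to\infty$ along all integers. This includes the case $d=1$, where $x_n$ has the form $c_1a^n+c_2$ or $c_1n+c_2$.

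Put $r_n:=\log^+|y_n|/\log|x_n|$. Along $S'$, it tends to the finite limit $\max\{0,\ga(y)/\ga(x)\}$. There are $M,c>0$ such that $|Q(x,y)|\geq c|x||y|^d$ when $|x|$ is large and $|y|\geq|x|^M$. As $\log|x_{n+1}|=d\log|x_n|+O(1)$, we get
\[
r_n\geq M\quad\Longrightarrow\quad r_{n+1}\geq(1-o(1))(r_n+1/d).
\]
If $r_n\geq M$ for one large $n$, the same holds for all later $n$. Then the finite number $\liminf r_n$ is at least $\liminf r_n+1/d$, which is absurd. So $r_n<M$ for large $n$. Taking the limit of $r_{n+j}$ along $S'$ gives $-\ga(y\circ f^j)\leq Md^j|\ga(x)|$. This proves \eqref{eqskew}.

Let $F\in\sD$ be the fiber of $x$ over $\infty$. It is nef, $F\leq L$, $f^*F=dF$ and $F\cdot f^{n*}L=d^n$. Since $[C_0]\cdot F>0$, \eqref{eqskew} gives $[C_0]\cdot f^{j*}L\asymp d^j$. By \eqref{eqproj}, a cluster point $Z$ of $[C_j]$, $j\to+\infty$, has $Z\cdot F>0$ and $Z\cdot f^{n*}L=O(d^n)$. Hence $H:=Z+F$ is nef and $H^2>0$. The Hodge index theorem gives
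\[
(H^2)\,(L\cdot f^{n*}L)\leq2\,(H\cdot L)(H\cdot f^{n*}L)=O(d^n).
\]
This contradicts $\deg f^n\asymp nd^n$.
\end{proof}

\subsection{Endomorphisms of weighted projective planes}
For irreducible germs of curves $\ga,\ga'\neq\{t=0\}$ at the origin of the $(u,t)$-plane, set
\[
\langle\ga,\ga'\rangle:=\frac{\ga\cdot\ga'}{\ga(t)\,\ga'(t)}\in(0,+\infty].
\]
The classical strong triangle inequality \cite[Section 2]{GP} states that $\langle\ga,\ga'\rangle\geq\min\{\langle\ga,\eta\rangle,\langle\ga',\eta\rangle\}$ for any third such germ $\eta$.

\begin{lem}\label{lemlocal}
Let $g$ be a holomorphic self-map of $(\C^2,0)$ with Taylor coefficients in $K$. Assume that $t\circ g$ is $t^d$ times a unit, with $d\geq2$, and that $G:=u\circ g$ satisfies $e:=\ord_uG(u,0)\leq d$. Let $\ga_j\neq\{t=0\}$, $j\leq0$, be distinct irreducible germs with $g(\ga_j)=\ga_{j+1}$. Assume that, as formal curves, they have boundedly many conjugates under $\Aut(\C/K)$. Then the numbers $\langle\ga_i,\ga_j\rangle$, $i\neq j$, are unbounded.
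\end{lem}

We first explain how this lemma finishes the proof.

\begin{proof}[Proof of Theorem \ref{thmdense} in case (b) of Theorem \ref{thmres}]
If $d=1$, then $\deg f^n$ is bounded. For any polynomial $P$, the $P\circ f^n$ span a finite-dimensional space, so $P(p_n)$ is a linear recurrence sequence. By the Skolem-Mahler-Lech theorem \cite{Lech}, if it vanishes infinitely often, it vanishes on an infinite arithmetic progression. The corresponding points are dense, so $P=0$.

Let $d\geq2$. Then $f$ is a finite endomorphism of $X=\P(1,a,b)$. The curve $E:=X\setminus\A^2\simeq\P^1$ is totally invariant. As $\la_2=d^2$, we have $f^*E=dE$ and $\deg f|_E=d$. Take a chain and a thread, and set $m_j:=\ga_j\cdot E\in\Q_{>0}$. Every thread satisfies the same relation $\delta_jm_{j+1}=dm_j$, so $\overline C_j\cdot E$ is a constant multiple of $m_j$. Since $X$ has Picard number one, there is a constant $c$ with
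\begin{equation}\label{eqbezout}
\overline C_i\cdot\overline C_j=c\,m_im_j\qquad(i,j\leq0).
\end{equation}

The centers of the $\ga_j$ have degree at most $2$ over $K$. By Lemma \ref{lemback}, they form a cycle, say of length $r$. Replace $f$ by $f^r$ and keep the indices divisible by $r$. Now all centers equal a fixed point $q$. By symmetry, we may assume that $q$ lies in the image of the chart
\[
\pi(u,t)=[t:1:u],\qquad\text{i.e. }x=t^{-a},\quad y=ut^{-b},
\]
which is a cyclic cover of degree $a$ with $\pi^*E=\{t=0\}$. Pick a point $\tilde q$ above $q$. Extracting an $a$-th root of $x\circ f\circ\pi$, we lift $f$ to a germ $g$ fixing $\tilde q$. We enlarge $K$ so that $\tilde q$ and $g$ are defined over it. Then $t\circ g$ is $t^d$ times a unit. The local degree $e$ of $g$ on $\{t=0\}$ is that of $f|_E$ at $q$, so $e\leq d$.

The lifts of $\ga_j$ through $\tilde q$ form a nonempty finite set, which $g$ maps to the lifts of $\ga_{j+1}$. By K\"onig's lemma, we can choose lifts with $g(\tilde\ga_j)=\tilde\ga_{j+1}$. Each has at most $2a$ conjugates. We have $\tilde\ga_j(t)\geq m_j$ and $\tilde\ga_i\cdot\tilde\ga_j\leq a\,\overline C_i\cdot\overline C_j$ for $i\neq j$. By \eqref{eqbezout}, $\langle\tilde\ga_i,\tilde\ga_j\rangle\leq ac$. This contradicts Lemma \ref{lemlocal}.
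\end{proof}

\begin{proof}[Proof of Lemma \ref{lemlocal}]
Set $\ep_j:=\ga_j(u)/\ga_j(t)\in(0,+\infty]$. Then
\begin{equation}\label{eqslope}
\ga_j(u\circ g^N)=d^N\ep_{j+N}\,\ga_j(t)\qquad(j\leq-N).
\end{equation}

\emph{The case $e<d$.} Here the hypotheses involving $K$ are not needed. If $\ep_j<1/e$, then $\ga_j(G)=e\ga_j(u)$, so $\ep_{j+1}=(e/d)\ep_j<\ep_j$. Hence $\ep_j\geq c:=\min\{1/e,\ep_0\}$ for all $j$.

Fix $N$. Write the divisor of $u\circ g^N$ as a sum $\sum\eta_l$ of irreducible germs, with repetitions. Then $\sum\eta_l(t)=e^N$. By \eqref{eqslope}, for $j\leq-N$,
\[
\sum_l\eta_l(t)\,\langle\ga_j,\eta_l\rangle\geq c\,d^N.
\]
So $\langle\ga_j,\eta_l\rangle\geq c(d/e)^N$ for some $l$. Two indices $i\neq j$ have the same $l$, and then $\langle\ga_i,\ga_j\rangle\geq c(d/e)^N$. As $N$ is arbitrary, we are done.

\emph{The case $e=d$.} We reduce to the first case by one monomial substitution. Write $t\circ g=t^dW$. After scaling $t$ and enlarging $K$, we have $W(0)=1$. The differential of $g$ at $0$ is nilpotent. So $t\prod_{n\geq0}(W\circ g^n)^{1/d^{n+1}}$ converges, both near $0$ and in $K[[u,t]]$. Using it as the new $t$, we get $t\circ g=t^d$. Next replace $u$ by $u-\zeta(t)$, where $\zeta(0)=0$ and $\partial_u^{d-1}G(\zeta(t),t)=0$. Now
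\[
G=\sum_{i\geq0}a_i(t)u^i,\qquad a_{d-1}=0,\qquad a_d(0)\neq0,\qquad a_i(0)=0\text{ for }i<d.
\]

Let $s_0:=\min_{i<d}\ord(a_i)/(d-i)\in(0,+\infty]$, and compute the $\ep_j$ in the new coordinates. If $\ep_j<s_0$, the term $a_du^d$ dominates on $\ga_j$, and $\ep_{j+1}=\ep_j$. If $\ep_j\geq s_0$, then $\ep_{j+1}\geq s_0$. So $s:=\min\{\ep_j,s_0\}$ does not depend on $j$. It is finite, as the $\ga_j$ are not all $\{u=0\}$. Write $s=k/l$ with $k,l$ positive integers, and substitute $u=\tau^kU$, $t=\tau^l$. Then $g$ lifts to
\[
\tilde g(U,\tau)=\big(\tau^{-kd}G(\tau^kU,\tau^l),\ \tau^d\big).
\]
This map is holomorphic near the line $\{\tau=0\}$. On that line it induces a polynomial $\psi\in K[U]$ of degree $d$ with no term in $U^{d-1}$. Moreover, $\psi$ is a monomial exactly when $s<s_0$.

As $\ep_j\geq s$, each $\ga_j$ has between $1$ and $l$ lifts, all centered on this line. Choose lifts with $\tilde g(\tilde\ga_j)=\tilde\ga_{j+1}$ by K\"onig's lemma. Their centers $U_j$ have bounded degree over $K$. By Lemma \ref{lemback}, they form a cycle of $\psi$, say of length $r$.

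Suppose that $\psi$ has local degree $d$ at every point of this cycle. Since it has no term in $U^{d-1}$, the cycle is $\{0\}$ and $\psi$ is a monomial. Then $s<s_0$, so $\ep_j=s$ and $U_j\neq0$, a contradiction. Hence $\psi^r$ has local degree less than $d^r$ at $U_0$. The first case applies to $\tilde g^r$ and the $\tilde\ga_j$ with $r\mid j$. For these indices, the projection formula gives $\langle\tilde\ga_i,\tilde\ga_j\rangle\leq l^2\langle\ga_i,\ga_j\rangle$, where the left side is taken with respect to $\tau$. So the right side is unbounded too.
\end{proof}

\end{document}
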